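\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand\pv[1]{\ensuremath{\mathsf{#1}}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\V}{V}
\newcommand\pt[1]{\langle #1\rangle}
\let\op=\llbracket
\let\cl=\rrbracket

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\begin{document}
\title{Saturation of finite semigroups is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A semigroup is saturated if it is not epimorphically embedded in any
  larger semigroup. We show that every pseudovariety of semigroups
  satisfies one of the following conditions: (i) it omits a certain
  four-element semigroup $Y$, and all its members are saturated; (ii)
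  it contains $Y$, and saturation of its members is $\Pi^1_1$-hard. In
  particular, saturation of finite semigroups is undecidable, and in
  fact $\Pi^1_1$-complete. Allowing only finite oversemigroups gives a
  strictly weaker property, which is also undecidable. This answers
  the questions left open by Almeida and Shah.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}
\label{sec:intro}

Epimorphisms of semigroups need not be onto. Since the work of Isbell
\cite{Isbell}, a basic problem has been to recognize the semigroups
from which every epimorphism is onto. For a finite semigroup, one
might hope to read the answer from the multiplication table. For
instance, Hall and Jones \cite{HJ} proved that regularity is
sufficient. We show that there is no such criterion in general, and we
determine the pseudovarieties in which there is one. Here, a
\emph{pseudovariety} is a class of finite semigroups closed under
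subsemigroups, quotients and finite direct products. We refer to
\cite{Almeida,Howie} for background on semigroups and to \cite{Rogers}
for computability.

Let $U$ be a subsemigroup of $S$. The \emph{dominion} $\Dom(U,S)$
consists of the elements of $S$ at which any two homomorphisms from
$S$ agree as soon as they agree on $U$. It is a subsemigroup
containing $U$. If $\Dom(U,S)=S$, we call $S$ an \emph{epimorphic
  extension} of $U$. The semigroup $U$ is \emph{saturated} if it has
no proper epimorphic extension. A finite semigroup is
\emph{F-saturated} if it has no finite proper epimorphic extension.

We write $S^1$ for $S$ with a new identity adjoined, $E(S)$ for the
set of idempotents of $S$, and $u^\omega$ for the idempotent power of
an element $u$ of a finite semigroup. Maps act on the right, and
$I(X)$ is the monoid of partial injections of a set $X$. We use
Isbell's theorem in the following form, which amounts to the tensor
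product formulation of Stenstr\"om (see \cite[Chapter~8]{Howie}).

\begin{thm}[Isbell's Zigzag Theorem]
  \label{t:zigzag}
  Let $W$ generate the subsemigroup $U$ of $S$. An element $d$ of $S$
  belongs to $\Dom(U,S)$ if and only if there are pairs
  \[
    (1,d)=(x_0,y_0),\ (x_1,y_1),\ \ldots,\ (x_m,y_m)=(d,1)
  \]
  in $S^1\times S^1$ and elements $w_1,\ldots,w_m$ of $W$ such that,
  for each $l$, one of the following holds:
  \begin{align*}
    x_l&=x_{l-1}w_l, & y_{l-1}&=w_ly_l &&\text{(a forward step)};\\
    x_{l-1}&=x_lw_l, & y_l&=w_ly_{l-1} &&\text{(a backward step)}.
  \end{align*}
\end{thm}

We call such a sequence a \emph{walk for $d$}, with \emph{labels}
$w_l$ and \emph{factors} $x_l,y_l$. Note that $x_ly_l=d$ for all $l$.
If $U$ has a zero, then $x_l0$ and $0y_l$ do not depend on $l$. Hence,
a zero of $U$ is a zero of every epimorphic extension of $U$.

All the dominated elements that we construct come from the next
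observation.

\begin{lemma}
  \label{l:sandwich}
  Let $e,f\in E(U)$ and $x\in eSf$. Suppose that $u$, $v$ and $uxv$
  belong to $\Dom(U,S)$, and that $e\in Su$ and $f\in vS$. Then
  $x\in\Dom(U,S)$.
\end{lemma}

\begin{proof}
  Let $u'u=e$ and $vv'=f$. If the homomorphisms $\varphi$ and $\psi$
  agree on $U$, then
  $\varphi(u)\varphi(x)\varphi(v)=\varphi(u)\psi(x)\varphi(v)$.
  Multiplying by $\varphi(u')$ on the left and by $\varphi(v')$ on the
  right, we get $\varphi(x)=\psi(e)\psi(x)\psi(f)=\psi(x)$.
\end{proof}

For example, let $Y=\{e,f,a,0\}$, where $e$ and $f$ are idempotents,
$ea=af=a$, and all other products are $0$. Adjoining an inverse of $a$
gives the five-element Brandt semigroup, which is thus an epimorphic
extension of $Y$ \cite[Example~3.1]{Isbell}.

Almeida and Shah \cite{AS} showed that a pseudovariety consists of
F-saturated semigroups if and only if it omits $Y$. By
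\cite[Proposition~11.8.1]{Almeida}, such a pseudovariety is contained
in one of
\begin{gather*}
  \pv V_1=\op(exf)^{\omega+1}=exf\cl,\qquad
  \pv V_2=\op exf(ef)^\omega=exf\cl,\\
  \pv V_3=\op(ef)^\omega exf=exf\cl,
\end{gather*}
where $e$ and $f$ range over idempotents. They also proved that the
members of $\pv V_1$ are saturated. They left the following questions
open \cite[Sections~1 and~6]{AS}.
\begin{enumerate}[label=(\alph*)]
\item Is saturation of finite semigroups decidable?
\item Is F-saturation strictly weaker than saturation?
\item Are the members of $\pv V_2$ saturated?
\item Can a non-regular finite semigroup be saturated when the
  pseudovariety it generates contains $Y$?
\end{enumerate}

We prove that the answer to (a) is negative and that the other three
answers are affirmative. The main result,
Theorem~\ref{t:main}, is a dichotomy. If a pseudovariety omits $Y$,
then all its members are saturated. If it contains $Y$, then
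saturation is $\Pi^1_1$-hard even among its F-saturated members. Thus,
deciding whether a finite semigroup is saturated is exactly as hard as
deciding whether a computable tree is well founded. In particular, the
property has no first-order description in arithmetic.

Section~\ref{sec:general} contains a structure theorem for arbitrary
epimorphic extensions of a finite semigroup. Unlike the corresponding
results of \cite{AS}, it needs no stability or chain condition on the
extension. It settles (c) and (d) in Section~\ref{sec:omit}. In
Section~\ref{sec:F}, we introduce a way of coding presentations in
finite semigroups and deduce that F-saturation is undecidable. The
proof of the main result occupies Section~\ref{sec:VY}.

\section{Some general results on epimorphic extensions}
\label{sec:general}

Throughout this section, $U$ is a finite subsemigroup of a semigroup
$S$. For $e,f\in E(U)$, we write $u:e\to f$ to mean $u\in eUf$. We say
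that $u:e\to f$ \emph{splits on the right in $S$} if $e\in uS$, and
\emph{on the left} if $f\in Su$. It is \emph{invertible in $S$} if
both hold, that is, if $uu'=e$ and $u'u=f$ for some $u'\in fSe$. The
same terms are used with $U$ in place of $S$.

Write $e\rightsquigarrow f$ if there is either some $u:e\to f$ that
splits on the right in $S$, or some $u:f\to e$ that splits on the left
in $S$, with $u$ not invertible in $U$.

The first lemma is a variant of a well-known pigeonhole argument; see
\cite[Lemma~10]{Higgins} and \cite[Lemma~1.2]{AS}.

\begin{lemma}
  \label{l:pump}
  Let $S$ be a proper epimorphic extension of $U$ and let $K$ be the
  ideal of $S$ generated by $S\setminus U$. Every $d\in S\setminus U$
  has factorizations $d=xgw=w'g'y$ with $x,y\in S$, $w,w'\in U$ and
  $g,g'\in K\cap E(U)$.
\end{lemma}

\begin{proof}
  In a walk for $d$, choose $l$ such that $y_{l-1}\notin U^1$ and
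  $y_l\in U^1$. Step $l$ must be backward, so that
  $y_l=w_ly_{l-1}\in K\cap U$. As $d=x_ly_l\notin U$, we have
  $x_l\in S\setminus U$. Iterating, we obtain $u_1,u_2,\ldots\in K\cap
  U$ such that $d\in Su_n\cdots u_1$ for all $n$. Two of the products
  $u_n\cdots u_1$ coincide. Hence, $d\in Sw$ for some $w\in U$ such
  that $w=vw$ with $v\in K\cap U$, and we take $g=v^\omega$. The
  second factorization is dual.
\end{proof}

The following theorem is the main tool of the paper.

\begin{thm}
  \label{t:cycle}
  Let $S$ be a proper epimorphic extension of the finite semigroup
  $U$. Then there is a nonempty set $F\subseteq E(U)$ such that, for
  every $e\in F$, there is $f\in F$ with $e\rightsquigarrow f$.
\end{thm}

\begin{proof}
  Let $K$ be as in Lemma~\ref{l:pump}, which shows that $K\cap E(U)$
  is nonempty. Let $F$ consist of the maximal elements of $K\cap E(U)$
  in the $\mathcal J$-order of $S$. Suppose that $e\in F$ is such that
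  $e\rightsquigarrow f$ fails for all $f\in F$. We claim that
  \begin{equation}
    \label{eq:claim}
    p\in eS,\ q\in Se,\ pq=e\quad\Longrightarrow\quad p,q\in U.
  \end{equation}

  Assume first that $q\in U$ and $p\notin U$. Write $p=xgw$ as in
  Lemma~\ref{l:pump} and consider $u=gwq:g\to e$. Since $(exg)u=e$, it
  splits on the left in $S$, and $e$ is $\mathcal J$-below $g$, so
  that $g\in F$. By the choice of $e$, $u$ has an inverse $u'$ in $U$.
  Then $exg=exg\,uu'=u'$, whence $p=u'w\in U$, a contradiction. With
  the dual argument, this proves \eqref{eq:claim} whenever one of $p$
  and $q$ is known to lie in $U$.

  In general, take a walk for $q$ and put $p_l=px_l$ and $q_l=y_le$.
  Every pair $(p_l,q_l)$ satisfies the hypothesis
  of~\eqref{eq:claim}. The first pair is $(p,q)$ and the last is
  $(e,e)$. If $p_l,q_l\in U$, then $q_{l-1}=w_lq_l\in U$ or
  $p_{l-1}=p_lw_l\in U$, and so both lie in $U$ by the preceding
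  paragraph. The claim follows by descending induction.

  Since $e\in K$, we have $e=pdq$ with $d\in S\setminus U$ and
  $p,q\in S^1$. By Lemma~\ref{l:pump} and the maximality of $e$, the
  elements $d$ and $e$ are $\mathcal J$-equivalent, say $d=p'eq'$. Put
  $v=epp'e$ and $v'=eq'qe$. Then $vv'=e$, so $v$ and $v'$ lie in the
  finite monoid $eUe$ by~\eqref{eq:claim}, and therefore $v'v=e$. Now,
  \[
    (v'p)(p'e)=v'v=e\quad\text{and}\quad (eq')(qv)=v'v=e.
  \]
  By~\eqref{eq:claim}, both $p'e$ and $eq'$ lie in $U$. Hence, so does
  $d$, which is absurd.
\end{proof}

In particular, the relation $\rightsquigarrow$ has a cycle. To exploit
it, we need a simple remark.

\begin{lemma}
  \label{l:cyclic}
  Let $v_l:e_{l-1}\to e_l$ $(l\in\mathbb Z/n\mathbb Z)$ be elements of
  $U$ that split on the right in $S$. Then each of them is invertible
  in $U$.
\end{lemma}

\begin{proof}
  The product $v_{l+1}\cdots v_{l+n}$ has a right inverse in the
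  monoid $e_lSe_l$ and has finite order. Some positive power of it
  therefore equals $e_l$. Thus, $v_{l+1}$ splits on the right in $U$
  and $v_l$ splits on the left in $U$, for every $l$.
\end{proof}

\begin{cor}
  \label{c:one-sided}
  Let $S$ be a proper epimorphic extension of the finite semigroup
  $U$. Then some $u:e\to f$ splits on the left in $S$ but not in $U$.
  The same holds with right in place of left.
\end{cor}

\begin{proof}
  Suppose that the first statement fails. Whenever $e\rightsquigarrow
  f$, there is then some $v:e\to f$ which splits on the right in $S$
  and is not invertible in $U$. Indeed, if $e\rightsquigarrow f$ is
  witnessed by $u:f\to e$, take $v\in eUf$ with $vu=e$. A cycle of
  $\rightsquigarrow$ now contradicts Lemma~\ref{l:cyclic}. The second
  statement is dual.
\end{proof}

If $u=uu'u$ with $u'\in U$ and $e\in uS$, then $e=uu'e\in uU$. Thus,
Corollary~\ref{c:one-sided} contains the theorem of Hall and Jones.

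\begin{cor}
  \label{c:finite}
  A finite semigroup $U$ fails to be F-saturated if and only if some
  $u:e\to f$ is invertible in a finite oversemigroup of $U$ but not
  in~$U$.
\end{cor}

\begin{proof}
  If $u$ has an inverse $u'\notin U$ in a finite oversemigroup, then
  $U\cup\{u'\}$ generates an epimorphic extension, by
  Lemma~\ref{l:sandwich} and the equality $uu'u=u$. Conversely, let
  $S$ be a finite proper epimorphic extension and let
  $e_0\rightsquigarrow\cdots\rightsquigarrow e_n=e_0$ be a cycle.
  There are $v_l\in e_{l-1}Se_l$ and $v_l'\in e_lSe_{l-1}$ with
  $v_lv_l'=e_{l-1}$, one of which lies in $U$ and is not invertible
  there. By Lemma~\ref{l:cyclic}, applied with $S$ in place of $U$,
  both are invertible in~$S$.
\end{proof}

\section{Pseudovarieties omitting \texorpdfstring{$Y$}{Y}}
\label{sec:omit}

We can now strengthen \cite[Corollary~4.5]{AS} and answer
question~(c).

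\begin{thm}
  \label{t:omit}
  Every member of a pseudovariety omitting $Y$ is saturated.
\end{thm}

\begin{proof}
  As $\pv V_3$ is dual to $\pv V_2$, it suffices to consider $U\in\pv
  V_1\cup\pv V_2$. Suppose that $u:e\to f$ splits on the right in an
  oversemigroup $S$. We have $u=uv$, with $v=u^\omega$ or
  $v=(ef)^\omega$, and in both cases $v=ev$. Hence, $e\in ueS$. By
  Lemma~\ref{l:cyclic}, $ue:e\to e$ is invertible in $U$, so that
  $e\in uU$. By Corollary~\ref{c:one-sided}, $S$ is not a proper
  epimorphic extension of $U$.
\end{proof}

For question (d), adjoin to $Y$ an element $z$ such that $ze=z$ and
all other products involving $z$ are $0$. The resulting five-element
semigroup is not regular. In a proper epimorphic extension $S$,
Corollary~\ref{c:one-sided} would force $a:e\to f$ to split on the
right, giving $z\in zaS=\{0\}$. Hence, this semigroup is saturated.
Elements like $z$ are used systematically below.

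\section{Undecidability of F-saturation}
\label{sec:F}

\subsection{Semigroups of paths}
\label{sec:paths}

We consider finite directed graphs with a set of \emph{main} vertices
and two further vertices $\mathrm{in}$ and $\mathrm{out}$. No arrow
ends at $\mathrm{in}$ or starts at $\mathrm{out}$. The \emph{path
  semigroup} consists of $0$, the nonempty paths, and an empty path
$e_i$ at each main vertex $i$. The product is concatenation when that
makes sense, and $0$ otherwise. We use the same notation for a path
and for its image in a quotient.

For a set $\Omega$, let $\mathcal B(\Omega)$ consist of $0$ and the
triples $(i,\varphi,i')$, where $i,i'$ are vertices and $\varphi$ is a
nonempty partial transformation of $\Omega$. We put
$(i,\varphi,i')(i',\psi,i'')=(i,\varphi\psi,i'')$ if $\varphi\psi$ is
nonempty, and let all other products be $0$. Assigning a partial
transformation to each arrow, and the identity to each $e_i$, defines
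a homomorphism from the path semigroup to $\mathcal B(\Omega)$.

Some arrows between main vertices will be named $a$, and some will be
named $b$. For each main vertex $i$, there will be arrows
$z_i:\mathrm{in}\to i$ and $z_i^*:i\to\mathrm{out}$. We impose the
following \emph{guard relations}, in which $w$ is a nonempty path
between main vertices:
\begin{equation}
  \label{eq:guard}
  \begin{aligned}
    z_iw&=0&&\text{unless $w$ is a single arrow named $a$};\\
    wz_i^*&=0&&\text{unless $w$ is a single arrow named $b$}.
  \end{aligned}
\end{equation}

\begin{lemma}
  \label{l:guard}
  Let $U$ be a quotient of the path semigroup in which
  \eqref{eq:guard} holds and all $z_i,z_i^*$ are nonzero. Let $S$ be
  an oversemigroup with the same zero. If $u:e_i\to e_{i'}$ splits on
  the right in $S$, then $u$ is an empty path or an arrow $a$. If it
  splits on the left, then $u$ is an empty path or an arrow $b$.
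\end{lemma}

\begin{proof}
  If $e_i\in uS$, then $z_i\in z_iuS$ and so $z_iu\ne0$. The other
  case is dual.
\end{proof}

Presentations will be \emph{triangular}: they have a finite set $C$ of
generators and finitely many relations of the form $hh'=h''$ with
$h,h',h''\in C$. Every finite presentation can be put in this form
effectively, with any finitely many prescribed words represented by
generators. We code such a presentation by the relations
\begin{equation}
  \label{eq:code}
  \beta_ha=b\alpha_h\quad(h\in C),\qquad
  \beta_hg\alpha_{h'}=b\alpha_{h''}\quad(hh'=h''\text{ a relation}).
\end{equation}
The idea of hiding a presentation in a nilpotent part of a finite
semigroup, to be released when suitable elements are inverted, is that
of Kublanovskii's theorem on finite $0$-simple semigroups
\cite{HKMST}. Here, one-sided inverses suffice.

\begin{lemma}
  \label{l:code}
  Let $e,f$ be idempotents of a semigroup $S$. Suppose that
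  \eqref{eq:code} holds in $S$ with $\beta_h\in Se$ and $\alpha_h\in
  fS$, and that $at=e$ and $sb=f$. Put $\theta_h=s\beta_h$. Then
  $\theta_h=\alpha_ht$, $b\theta_h=\beta_h$, and
  $\theta_hg\theta_{h'}=\theta_{h''}$ for each relation $hh'=h''$. In
  particular, $\mu(h)=\theta_hg$ defines a homomorphism $\mu$ from the
  presented semigroup to $S$, and $b\mu(h)=\beta_hg$ for $h\in C$.
\end{lemma}

\begin{proof}
  We have $s\beta_h=s\beta_hat=sb\alpha_ht=\alpha_ht$, whence
  $b\theta_h=b\alpha_ht=\beta_hat=\beta_h$. Moreover,
  $\theta_hg\theta_{h'}=s\beta_hg\alpha_{h'}t=sb\alpha_{h''}t
  =\theta_{h''}$.
\end{proof}

\subsection{An inseparability theorem}

We use the following result \cite{Gurevich,GL}.

\begin{fact}
  \label{f:gurevich}
  No computable set of quasi-identities contains all those that hold
  in every semigroup and none of those that fail in some finite
  semigroup.
\end{fact}

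\begin{thm}
  \label{t:F}
  No computable class of finite semigroups contains all the saturated
  ones and only F-saturated ones. In particular, F-saturation is
  undecidable.
\end{thm}

\begin{proof}
  We may write a quasi-identity as the statement that the relations of
  a triangular presentation imply $p=q$, where $p,q\in C$. Consider
  the graph with main vertices $0$ and $1$, arrows $a,g:0\to1$, loops
  $\beta_h$ at $0$ and $\alpha_h$ at $1$ for $h\in C$, and the arrows
  $z_i,z_i^*$. We let $b$ be another name for $a$. Let $U_0$ be the
  quotient of the path semigroup by \eqref{eq:guard},
  \eqref{eq:code}, and the relations stating that the product of any
  two loops is $0$. Then $U_0$ is finite and computable. Say that a
  quotient of $U_0$ is \emph{admissible} if all $z_i,z_i^*$ are
  nonzero in it and $\beta_pg\ne\beta_qg$.

  Suppose that an admissible quotient $U$ has a proper epimorphic
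  extension $S$. The only nonzero idempotents of $U$ are $e_0$ and
  $e_1$. By Corollary~\ref{c:one-sided} and Lemma~\ref{l:guard}, $a$
  splits on both sides in $S$. Lemma~\ref{l:code} then gives
  $\mu(p)\ne\mu(q)$, so the quasi-identity fails in $S$. Thus, if it
  holds in all semigroups, every admissible quotient is saturated.

  Suppose next that it fails in a finite semigroup $G$, and identify
  the generators with values in $G$ that witness this. Let
  $\Omega=\{0,1,2\}\times G^1$. Assign the identity to $a$, the
  identity of $\{0\}\times G^1$ to $z_i$ and $z_i^*$, and the maps
  \[
    \alpha_h,\beta_h:(1,x)\mapsto(2,xh),\qquad g:(2,x)\mapsto(1,x)
  \]
  to the other arrows. All the relations hold, and the image $U$ of
  $U_0$ in $\mathcal B(\Omega)$ is admissible. As $a$ is invertible in
  $\mathcal B(\Omega)$ but not in $U$, Corollary~\ref{c:finite} shows
  that $U$ is not F-saturated.

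  Given a class as in the statement, we could test whether it contains
  all the admissible quotients, contradicting Fact~\ref{f:gurevich}.
\end{proof}

\section{Pseudovarieties containing \texorpdfstring{$Y$}{Y}}
\label{sec:VY}

By a \emph{tree} we mean a nonempty computable set of finite sequences
of natural numbers that is closed under taking prefixes. By a theorem
of Kleene (see \cite[Chapter~16]{Rogers}), there is a uniformly
computable sequence of trees $T_0,T_1,\ldots$ such that the set of all
$n$ for which $T_n$ has no infinite branch is $\Pi^1_1$-complete. We
fix such a sequence.

For each of these trees $T$, we construct a semigroup $U_T$ in the
pseudovariety $\V\{Y\}$ generated by $Y$ which is saturated if and
only if $T$ has no infinite branch. There are two steps:
\begin{enumerate}
\item to define a finite set of partial injections such that a certain
  inverse can lie in an epimorphic extension only if $T$ has an
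  infinite branch;
\item to build $U_T$ so that this action can be recovered inside every
  proper epimorphic extension of $U_T$.
\end{enumerate}

\subsection{From trees to partial injections}
\label{sec:trees}

Let $T$ be a tree with root $o$. A node is \emph{even} or \emph{odd}
according to its length. We fix a computable injective numbering of
finite sequences and identify nodes with their numbers.

Let $B$ be the free group on $T$. For $\sigma\in T$, let $B_\sigma$ be
the set of reduced words that do not begin with $\sigma^{-1}$, if
$\sigma$ is odd, or with $\sigma$, if $\sigma$ is even. Let $Z$ be the
disjoint union of $B$ and all the $B_\sigma$, which we call
\emph{sheets}.

For $\tau\in T$, let $r_\tau\in I(Z)$ act on each sheet as right
multiplication by $\tau$, wherever the result stays in that sheet.
Thus, $r_\tau$ permutes every sheet other than $B_\tau$. If $\tau$ is
odd, it maps $B_\tau$ onto $B_\tau\setminus\{1\}$. If $\tau$ is even,
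it maps $B_\tau\setminus\{1\}$ onto $B_\tau$. Hence,
\begin{equation}
  \label{eq:r}
  r_\tau r_\tau^{-1}=1\quad(\tau\text{ odd}),\qquad
  r_\tau^{-1}r_\tau=1\quad(\tau\text{ even}).
\end{equation}
For a child $\tau$ of $\sigma$, define
\begin{equation}
  \label{eq:q}
  q_\tau=r_\tau r_\sigma^{-1}r_\sigma\quad(\sigma\text{ odd}),\qquad
  q_\tau=r_\sigma r_\sigma^{-1}r_\tau\quad(\sigma\text{ even}).
\end{equation}
So $q_\tau$ is obtained from $r_\tau$ by deleting a single pair in the
sheet $B_\sigma$. That pair is $\tau^{-1}\mapsto1$ if $\sigma$ is odd,
and $1\mapsto\tau$ if $\sigma$ is even. Put $q_o=r_o$, and let
$r_n=q_n=1$ for natural numbers $n\notin T$.

We now generate all these maps from six. Let $P$ be the set of
positive integers, let $\nu(n)$ be the exponent of $2$ in $n$, and put
$X=Z\times P$. Define
\begin{align*}
  (x,n)\kappa&=(x,2n),&(x,n)r&=(xr_{\nu(n)},n),\\
  (x,n)\lambda&=(x,2n-1),&(x,n)q&=(xq_{\nu(n)},n),
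\end{align*}
and let $\Lambda=\{\kappa,\kappa^{-1},\lambda,\lambda^{-1},r,q\}$. The
word $\lambda\kappa^\sigma r(\kappa^{-1})^\sigma\lambda^{-1}$ acts as
$(x,n)\mapsto(xr_\sigma,n)$. From now on, $r_\sigma$ denotes this word
or this map, and similarly for $q_\sigma$. The equalities \eqref{eq:r}
and \eqref{eq:q} hold in $I(X)$. Let $A$ be the subsemigroup of $I(X)$
generated by $\Lambda$. It contains $\kappa\kappa^{-1}=1$.

\begin{prop}
  \label{p:tree}
  If some submonoid $M$ of $I(X)$ is an epimorphic extension of $A$
  and contains $r_o^{-1}$, then $T$ has an infinite branch.
\end{prop}

\begin{proof}
  Call a node $\sigma$ \emph{active} if $(p,n)d=(p\sigma^{-1},n')$ for
  some $d\in M$, some $p$ in the sheet $B$, and some $n,n'\in P$. The
  root is active, so it suffices to show that an active node $\sigma$
  has an active child.

  Take a walk for $d$ in $M$ with labels in $\Lambda$. As $x_ly_l=d$,
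  all the points $(p_l,n_l)=(p,n)x_l$ are defined. Of two consecutive
  points, one is the image of the other under a label, so they all lie
  in $B\times P$. We compare this trajectory with one in
  $B_\sigma\times P$. Note that each label acts on $B_\sigma\times P$
  as a restriction of its action on $B\times P$, and that the latter
  commutes with left translations of $B$.

  Suppose that $\sigma$ is odd, and let $\xi=(1,n)\in B_\sigma\times
  P$. The equality
  \[
    \xi x_l=(p^{-1}p_l,n_l)\quad\text{in }B_\sigma\times P
  \]
  holds for $l=0$. It fails for $l=m$, because $\sigma^{-1}\notin
  B_\sigma$. Let $l$ be the first index for which it fails. If step
  $l$ were backward, then $\xi x_{l-1}=(\xi x_l)w_l$ would show that
  $\xi x_l$ is defined, and the injectivity of $w_l$ would give the
  equality for $l$. So the step is forward, and $w_l$ is undefined at
  $\xi x_{l-1}$ although it is defined at the corresponding point of
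  $B\times P$. This happens only if $w_l=q$ and
  $p^{-1}p_{l-1}=\tau^{-1}$ for a child $\tau$ of $\sigma$. Then
  $(p,n)x_{l-1}=(p\tau^{-1},n_{l-1})$, and $\tau$ is active.

  Suppose that $\sigma$ is even. Put $p'=p\sigma^{-1}$ and
  $\xi=(1,n')\in B_\sigma\times P$. The equality
  \[
    \xi y_l^{-1}=(p'^{-1}p_l,n_l)\quad\text{in }B_\sigma\times P
  \]
  holds for $l=m$. It fails for $l=0$, because $\sigma\notin
  B_\sigma$. Choose $l$ such that it holds for $l$ and fails for
  $l-1$. If step $l$ were backward, then $y_l=w_ly_{l-1}$ would give
  $\xi y_{l-1}^{-1}=(\xi y_l^{-1})w_l$, and hence the equality for
  $l-1$. So the step is forward, and $\xi y_l^{-1}$ is outside the
  range of $w_l$ although the corresponding point of $B\times P$ is in
  it. This happens only if $w_l=q$ and $p'^{-1}p_l=\tau$ for a child
  $\tau$ of $\sigma$. Then $(p'\tau,n_l)y_l=(p',n')$, and $\tau$ is
  active.
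\end{proof}

\subsection{The semigroup \texorpdfstring{$U_T$}{UT}}
\label{sec:UT}

We first record the above action in a presentation. Let $H_T$ be the
semigroup generated by the letters of $\Lambda$ and by symbols
$\varepsilon$, $\zeta$, $\eta$, $r_\sigma^{-1}$ $(\sigma\in T)$, and
$\pt p$, $\pt p^*$ $(p\in X)$, subject to the following relations:
\begin{itemize}
\item $\varepsilon$ is an identity and $\zeta$ is a zero;
\item \eqref{eq:r} and \eqref{eq:q} hold, with $\varepsilon$ in place
  of $1$;
\item $\pt pw=\pt{pw}$ and $w\pt p^*=\pt{pw^{-1}}^*$ for
  $w\in\Lambda$, where the right side is read as $\zeta$ if the point
  in question is undefined;
\item $\pt p\pt{p'}^*$ equals $\eta$ if $p=p'$, and $\zeta$ otherwise.
\end{itemize}
Fix $p_0\in X$. These relations hold in $I(X)$ if $\pt p$ is the map
$p_0\mapsto p$, $\pt p^*$ is its inverse, and $\eta$ is the map
$p_0\mapsto p_0$. Hence, $\eta\ne\zeta$ in $H_T$.

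\begin{fact}[Murskii \cite{Murskii}]
  \label{f:murskii}
  Every finitely generated semigroup with a recursively enumerable set
  of defining relations embeds in a finitely presented semigroup.
\end{fact}

The free product of all the $H_{T_n}$ has a recursively enumerable
presentation on countably many generators. Following Evans
\cite{Evans}, replace the $i$th generator by the word $x^2(yx)^iy^2$.
As these words do not overlap, this embeds the free product in a
two-generator semigroup with recursively enumerable relations. By
Fact~\ref{f:murskii}, there is therefore a single finitely presented
semigroup $H$ containing every $H_{T_n}$, and words representing the
generators of $H_{T_n}$ can be computed uniformly in $n$. Adjoining an
identity $1$, we may assume that $H$ is a monoid.

Fix $T=T_n$. We next introduce some partial transformations of the set
\[
  \Omega=\bigl(\{-2,-1,0,1,2,\ldots\}\times H\bigr)
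  \cup\bigl(\{\infty\}\times H\varepsilon\bigr).
\]
The first coordinate of a point is its \emph{level}. The monoid $H_T$
acts on $\Omega$ by right multiplication on level $\infty$ and
trivially on the other levels. Let $a$ send $(\ell,x)$ to $(\ell+1,x)$
for $0\le\ell<\infty$ and fix all other points. Put
\[
  t=a^{-1},\qquad b=r_ot,\qquad s=ar_o^{-1},
\]
where $r_o$ and $r_o^{-1}$ act as elements of $H_T$. Then $at=sb=1$.
Let
\[
  \Theta=\{a\}\cup\{tw:w\in\Lambda\cup\{\varepsilon\}\}.
\]
We call the maps $a$, $b$ and $bya$ $(y\in\Theta)$ \emph{live}. A live
map $u$ fixes the points of negative level. On level $\infty$, it acts
as a word $\bar u$ over $\Lambda\cup\{\varepsilon\}$, namely
$\varepsilon$ for $a$, $r_o$ for $b$ and $baa$, and $r_ow$ for $btwa$.
We also view $\bar u$ as an element of $A$. Finally, define the
following maps, each on a single level:
\begin{gather*}
  m_h:(2,x)\mapsto(2,xh)\quad(h\in H),\qquad g=m_1,\\
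  j:(2,x)\mapsto(\infty,x\varepsilon),\qquad
  k:(\infty,x)\mapsto(2,x).
\end{gather*}
For every live map $u$, we have
\begin{equation}
  \label{eq:jk}
  ju=m_{\bar u}j,\qquad uk=km_{\bar u},\qquad jk=m_\varepsilon.
\end{equation}

Compute a triangular presentation of $H$ whose generating set $C$
includes $1,\varepsilon,\zeta,\eta$ and all the $\bar u$, and whose
relations include $h1=h$ for $h\in C$. Consider the graph whose main
vertices are the integers modulo $10$ and whose arrows between main
vertices are given in the table below. There, $i$ ranges over even
vertices, $i'$ over odd vertices, $y$ over $\Theta$ and $h$ over $C$.
The arrows in the first three rows are called \emph{live}. There is
one arrow $\delta_u$ and one arrow $\gamma_u$ for each live arrow
$u:i\to i'$.
\[
  \begin{array}{l|l|l|l}
    \text{arrow}&\text{ends}&\text{assigned map}&\text{levels}\\ \hline
    a&i\to i+1&a&\\
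    b&i\to i-1&b&\\
    bya&i\to i+1\text{ and }i\to i-1&bya&\\ \hline
    g&i\to i'&g&2\to2\\
    j&i\to i'&j&2\to\infty\\
    k&i\to i'&k&\infty\to2\\ \hline
    \beta_h&2\to4&bm_h&3\to2\\
    \beta&i\to i+2&bj&3\to\infty\\
    \delta_u&i\to i'+3&uk&\infty\to2\\ \hline
    \alpha_h&1\to5&m_ha&2\to3\\
    \alpha&i'\to i'+4&ka&\infty\to3\\
    \gamma_u&i-3\to i'&ju&2\to\infty
  \end{array}
\]
For every main vertex $i$, even or odd, there are also arrows
$z_i,c_i:\mathrm{in}\to i$ and $z_i^*,c_i^*:i\to\mathrm{out}$. We
assign the identity of level $0$ to $z_i$ and $z_i^*$, that of level
$-1$ to $c_i$, and that of level $-2$ to $c_i^*$.

Let $U_0$ be the quotient of the path semigroup by the following
relations, where $u:i\to i'$ ranges over live arrows. Several arrows
may share a name; the one meant is determined by requiring both sides
to be paths with the same ends.
\begin{enumerate}[label=(R\arabic*)]
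\item\label{R1} Every path that visits a vertex twice equals $0$.
\item\label{R2} The guard relations \eqref{eq:guard}.
\item\label{R3} $c_iu=c_{i'}$ and $uc_{i'}^*=c_i^*$. Moreover,
  $c_\ell w=wc_\ell^*=0$ for every main vertex $\ell$ and every arrow
  $w$ that is not live.
\item\label{R4} The relations \eqref{eq:code}.
\item\label{R5} $\beta u=b\gamma_u$ and
  $\beta_1g\gamma_u=\beta_{\bar u}j$.
\item\label{R6} $u\alpha=\delta_ua$ and
  $\delta_ug\alpha_1=k\alpha_{\bar u}$.
\item\label{R7} $j\alpha=g\alpha_\varepsilon$, as paths $4\to1\to5$.
\end{enumerate}
By \ref{R1}, $U_0$ is finite and can be computed from $n$. Say that a
quotient of $U_0$ is \emph{admissible} if all $z_i,z_i^*,c_i,c_i^*$
are nonzero in it and $\beta_\eta g\ne\beta_\zeta g$ for the arrow
$g:4\to1$.

\begin{lemma}
  \label{l:model}
  The assigned maps define a homomorphism $U_0\to\mathcal B(\Omega)$
  whose image $U'$ is admissible.
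\end{lemma}

\begin{proof}
  No arrow goes from an odd vertex to an even one. By the last column
  of the table, the only nonzero paths of length at least two within
  the even vertices are the $\beta\delta_u$, and within the odd
  vertices the $\gamma_u\alpha$. These advance by $2$ or $4$ at each
  of their two steps, so they repeat no vertex modulo $10$. This
  gives~\ref{R1}.

  Every arrow in the table other than $a$ is undefined on level $0$.
  The map $a$ sends that level to level $1$, where all arrows between
  odd vertices are undefined. Dually, the range of every arrow in the
  table other than $b$ misses level $0$. The map $b$ reaches level $0$
  only from level $1$, which all arrows between even vertices miss.
  This gives \ref{R2}.

  Relations \ref{R3} follow by looking at levels $-1$ and $-2$,
  relations \ref{R4} follow from $m_hgm_{h'}=m_{hh'}$, and
  \ref{R5}--\ref{R7} follow from \eqref{eq:jk}. Finally, $bm_\eta\ne
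  bm_\zeta$ because $\eta\ne\zeta$.
\end{proof}

We need not be able to compute $U'$. Instead, we let $U_T$ be the
$0$-direct union of \emph{all} admissible quotients of $U_0$. That is,
we take their disjoint union, identify the zeros, and let products of
elements of different \emph{components} be $0$. The multiplication
table of $U_T$ can be computed from $n$.

\begin{lemma}
  \label{l:UT}
  The semigroup $U_T$ belongs to $\V\{Y\}$ and is F-saturated.
\end{lemma}

\begin{proof}
  By \cite[Corollary~6.5.9]{Almeida}, $\V\{Y\}$ is defined by the
  identities $x^3=x^2$ and $xyx=x^2y^2=y^2x^2$. By \ref{R1}, every
  element of $U_T$ other than an empty path has square $0$, and
  $xyx\ne0$ only if $x$ and $y$ are the same empty path. So the
  identities hold, and the empty paths are the only nonzero
  idempotents.

  If $U_T$ is not F-saturated, then the proof of
  Corollary~\ref{c:finite} gives an element that is invertible in an
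  epimorphic extension but not in $U_T$. It is nonzero and, by
  Lemma~\ref{l:guard}, it is both an arrow $a$ and an arrow $b$. This
  is impossible, as no two such arrows have the same ends.
\end{proof}

\subsection{From a branch to an epimorphic extension}

\begin{prop}
  \label{p:complete}
  If $T$ has an infinite branch, then $U_T$ is not saturated.
\end{prop}

\begin{proof}
  Let $S$ be the subsemigroup of $\mathcal B(\Omega)$ generated by
  $U'$ and the elements
  \[
    (i+1,t,i),\qquad(i-1,s,i),\qquad(i,r_\sigma^{-1},i),
  \]
  where $i$ is even and $\sigma$ lies on the branch. The first of
  these is not in $U'$, as it goes from an odd vertex to an even one.
  We show that all of them belong to $D=\Dom(U',S)$.

  Let $y\in\Theta$ and $i'=i\pm1$. Since $y=s(bya)t$, the triple
  $(i',y,i)$ lies in $S$. Multiplying it by $b$ on the left and by $a$
  on the right gives a live arrow. By Lemma~\ref{l:sandwich},
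  $(i',y,i)\in D$. In particular, $D$ contains $(i+1,t,i)$,
  $(i-1,a,i)$, and
  \[
    (i,w,i)=(i,a,i+1)(i+1,tw,i)\qquad(w\in\Lambda).
  \]
  Hence, it contains all $(i,r_\sigma,i)$ and $(i,q_\sigma,i)$.

  Let $\sigma$ lie on the branch and let $\tau$ be its child on the
  branch. By \eqref{eq:q}, we have $q_\tau=ur_\sigma^{-1}v$, where
  $u$ is the one of $r_\sigma,r_\tau$ with even index and $v$ is the
  other. Both $(i,r_\sigma^{-1},i)$ and $(i,r_\tau^{-1},i)$ lie in
  $S$. So, by \eqref{eq:r}, Lemma~\ref{l:sandwich} applies and yields
  $(i,r_\sigma^{-1},i)\in D$. Finally,
  $(i-1,s,i)=(i-1,a,i)(i,r_o^{-1},i)\in D$.

  Thus, $S$ is a proper epimorphic extension of $U'$. Replacing the
  component $U'$ by $S$ in the $0$-direct union gives a proper
  epimorphic extension of~$U_T$.
\end{proof}

\subsection{From an epimorphic extension to a branch}

We start with a lemma that transports an action along walks. Let $S$
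be a semigroup with a right ideal $R$ and a left ideal $L$. Let $Q$ be
a set, and suppose that we are given an injective map $p\mapsto[p]$
from $Q$ to $S\setminus R$ and a map $p\mapsto[p]^*$ from $Q$ to
$S\setminus L$. Say that $d\in S$ \emph{induces} $\pi\in I(Q)$ if, for
every $p\in Q$:
\begin{itemize}
\item $[p]d=[p\pi]$ if $p\pi$ is defined, and $[p]d\in R$ otherwise;
\item $d[p]^*=[p\pi^{-1}]^*$ if $p\pi^{-1}$ is defined, and
  $d[p]^*\in L$ otherwise.
\end{itemize}
An element induces at most one map. If $d$ and $d'$ induce $\pi$ and
$\pi'$, then $dd'$ induces $\pi\pi'$.

\begin{lemma}
  \label{l:track}
  Suppose that each label $w_l$ of a walk for $d$ induces a map
  $\pi_l$. Then $d$ induces $\pi=\pi_1^{\pm1}\cdots\pi_m^{\pm1}$,
  where the exponent is $1$ exactly at the forward steps. Moreover, if
  the image $p_l$ of $p$ under the first $l$ terms of this product is
  defined, then
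  \begin{equation}
    \label{eq:track}
    x_l[p_l]^*=[p]^*\quad\text{and}\quad[p_l]y_l=[p]d.
  \end{equation}
\end{lemma}

\begin{proof}
  The equalities \eqref{eq:track} are trivial for $l=0$. At a forward
  step with $p_l$ defined, we have
  \[
    x_l[p_l]^*=x_{l-1}w_l[p_l]^*=x_{l-1}[p_{l-1}]^*,\qquad
    [p_l]y_l=[p_{l-1}]w_ly_l=[p_{l-1}]y_{l-1}.
  \]
  At a backward step, the same holds with $l$ and $l-1$ exchanged in
  the subscripts of $x$, $y$ and $p$. This proves \eqref{eq:track},
  and gives $[p]d=[p\pi]$ when $p\pi$ is defined.

  Otherwise, let $l$ be the first index with $p_l$ undefined. If step
  $l$ were backward, we would get $[p]^*=x_lw_l[p_{l-1}]^*\in L$. So
  it is forward, and $[p]d=[p_{l-1}]w_ly_l\in R$. The condition on
  $d[p]^*$ follows by the left-right dual argument, reading the walk
  from its end.
\end{proof}

\begin{prop}
  \label{p:sound}
  If $U_T$ is not saturated, then $T$ has an infinite branch.
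\end{prop}

\begin{proof}
  Let $S$ be a proper epimorphic extension of $U_T$. We proceed in
  four steps.

  \smallskip\emph{Step 1: the arrows $a$ and $b$ split.} Let $F$ be as
  in Theorem~\ref{t:cycle}. As $0\rightsquigarrow0$ fails, $F$
  contains an empty path of some component. From now on, all paths are
  taken in that component. By Lemma~\ref{l:guard},
  $e_i\rightsquigarrow f$ is possible only for $f=e_{i+1}$. It must be
  witnessed by $a:i\to i+1$ if $i$ is even, and by $b:i+1\to i$ if $i$
  is odd. Going around the ten vertices, we obtain, for each even $i$,
  elements $t\in e_{i+1}Se_i$ and $s\in e_{i-1}Se_i$ of $S$ such that
  \[
    at=e_i\quad\text{and}\quad sb=e_{i-1}.
  \]
  As with arrows, the context determines which $s$ or $t$ is meant.

  \smallskip\emph{Step 2: a copy of $X$ at each vertex.} By \ref{R4}
  and Lemma~\ref{l:code}, we have elements
  $\theta_h=s\beta_h=\alpha_ht$ $(h\in C)$ and a homomorphism
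  $\mu:H\to e_1Se_1$ with $\mu(h)=\theta_hg$. Admissibility gives
  $\mu(\eta)\ne\mu(\zeta)$, and the relation $h1=h$ gives
  $\theta_h=\mu(h)\theta_1$. For even $i$ and odd $i'$, define
  \begin{align*}
    J_i&=\theta_1gs\beta\in e_1Se_i,
    &J_{i'}&=\theta_1j\in e_1Se_{i'},\\
    J_i^*&=k\in e_iSe_1,
    &J_{i'}^*&=\alpha tg\in e_{i'}Se_1.
  \end{align*}
  For a live arrow $u:i\to i'$, relations \ref{R5}, \ref{R6} and
  \ref{R7} give, respectively,
  \begin{align*}
    J_iu&=\theta_1g\gamma_u=s\beta_{\bar u}j=\mu(\bar u)J_{i'},\\
    uJ_{i'}^*\mu(1)&=\delta_ug\alpha_1tg=k\alpha_{\bar u}tg
      =J_i^*\mu(\bar u),\\
    J_1J_1^*&=\theta_1g\alpha_\varepsilon tg=\mu(\varepsilon).
  \end{align*}
  For $p\in X$ and any main vertex $i$, put
  \[
    [p,i]=\mu(\pt p)J_i,\qquad[p,i]^*=J_i^*\mu(\pt p^*),
  \]
  and let $R=\mu(\zeta)S$ and $L=S\mu(\zeta)$. By the relations of
  $H_T$, a live arrow $u:i\to i'$ satisfies
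  \begin{equation}
    \label{eq:live}
    [p,i]u=[p\bar u,i'],\qquad u[p,i']^*=[p\bar u^{-1},i]^*
  \end{equation}
  when the points on the right are defined. Otherwise, the products
  lie in $R$ and in $L$, respectively.

  We claim that, at every main vertex $i$,
  \begin{equation}
    \label{eq:pairing}
    [p,i][p',i]^*=
    \begin{cases}
      \mu(\eta)&\text{if }p=p',\\
      \mu(\zeta)&\text{otherwise.}
    \end{cases}
  \end{equation}
  This holds for $i=1$, as $J_1J_1^*=\mu(\varepsilon)$. If $u:i\to i'$
  is live and both $p\bar u$ and $p'\bar u$ are defined, then
  \eqref{eq:live} gives
  \[
    [p\bar u,i'][p'\bar u,i']^*=[p,i]\,u\,[p'\bar u,i']^*
    =[p,i][p',i]^*.
  \]
  For even $i$, taking $u=a$ transfers \eqref{eq:pairing} from $i+1$
  to $i$. Taking $u=b$ transfers it from $i$ to $i-1$, because $\bar
  b=r_o$ is onto $X$. This proves the claim.

  If $[p,i]\in R$, then $\mu(\zeta)[p,i]=[p,i]$, and multiplying by
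  $[p,i]^*$ gives $\mu(\zeta)=\mu(\eta)$. Hence, $[p,i]\notin R$ and,
  dually, $[p,i]^*\notin L$. In particular, $[p,i]$ is a nonzero
  element of $Se_i$. By \eqref{eq:pairing}, the map
  $(p,i)\mapsto[p,i]$ is therefore injective. So we are in the setting
  of Lemma~\ref{l:track}, with $Q=X\times\mathbb Z/10\mathbb Z$. A
  live arrow $u:i\to i'$ induces the map $(p,i)\mapsto(p\bar u,i')$,
  and $e_i$ induces the identity of $X\times\{i\}$.

  \smallskip\emph{Step 3: walks with live labels.} We apply
  Lemma~\ref{l:track} first in a smaller setting: $Q=\mathbb
  Z/10\mathbb Z$, $[i]=c_i$, $[i]^*=c_i^*$, and both ideals equal to
  $\{0\}$. As labels we use the arrows and empty paths of all
  components, which generate $U_T$. By \ref{R3}, in our component a
  live arrow $i\to i'$ induces the map $i\mapsto i'$ and $e_i$ induces
  $i\mapsto i$. Every other generator induces the empty map. Hence,
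  each $d\in S$ induces either the empty map or a map with a single
  pair $i\mapsto i'$. In the latter case, we say that $d$ has
  \emph{type} $(i,i')$. Let $S'$ be the set of elements that have a
  type.

  All labels of a walk for $d\in S'$ are live arrows or empty paths of
  our component, since the other generators induce the empty map. By
  \eqref{eq:track}, all factors of the walk lie in $S'\cup\{1\}$.

  \smallskip\emph{Step 4: an action on $X$.} Return to the setting of
  Step 2. By Step 3 and Lemma~\ref{l:track}, an element $d$ of type
  $(i,i')$ induces a partial injection from $X\times\{i\}$ to
  $X\times\{i'\}$. It has the form $(p,i)\mapsto(p\bar d,i')$ for some
  $\bar d\in I(X)$. For live arrows, this agrees with our earlier
  notation, and $\bar e_i=1$. If $x$, $y$ and $xy$ all lie in $S'$,
  then the types of $x$ and $y$ are composable, and so
  $\overline{xy}=\bar x\bar y$.

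  Let $M$ be the submonoid of $I(X)$ generated by $A$ and all $\bar d$
  with $d\in S'$. Applying the bar to a walk for $d$ gives a walk for
  $\bar d$ in $M$ with labels in $A$. Hence, $M$ is an epimorphic
  extension of $A$. Finally, $sb=e_1$ gives $c_1s\ne0$, so that $s\in
  S'$ and $\bar sr_o=1$. Thus, $r_o^{-1}=\bar s\in M$. By
  Proposition~\ref{p:tree}, $T$ has an infinite branch.
\end{proof}

\subsection{Main results}

Together with Theorem~\ref{t:omit}, the preceding propositions give
the announced dichotomy. Finite semigroups are given by their
multiplication tables, and completeness refers to many-one reductions.

\begin{thm}
  \label{t:main}
  Every pseudovariety of semigroups \pv V satisfies exactly one of the
  following conditions:
  \begin{enumerate}
  \item $Y\notin\pv V$, and every member of \pv V is saturated;
  \item $Y\in\pv V$, and there is a computable sequence $(U_n)_n$ of
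    F-saturated members of \pv V such that
    $\{n:U_n\text{ is saturated}\}$ is $\Pi^1_1$-complete.
  \end{enumerate}
  Moreover, the set of all saturated finite semigroups is
  $\Pi^1_1$-complete. In particular, it is undecidable.
\end{thm}

\begin{proof}
  The first case is Theorem~\ref{t:omit}. If $Y\in\pv V$, take
  $U_n=U_{T_n}$ and apply Lemma~\ref{l:UT} and
  Propositions~\ref{p:complete} and~\ref{p:sound}.

  It remains to show that non-saturation is a $\Sigma^1_1$ property.
  Let $S$ be a proper epimorphic extension of a finite semigroup $U$,
  and choose a walk for each element of $S$. Start from $U$ and one
  element outside $U$, and close under products and under taking the
  factors of the chosen walks. The result is a countable proper
  epimorphic extension. By Theorem~\ref{t:zigzag}, being a proper
  epimorphic extension of $U$ is an arithmetical property of a
  countable multiplication table.
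\end{proof}

We obtain a strong affirmative answer to question (b).

\begin{cor}
  \label{c:fg}
  Every pseudovariety containing $Y$ has a member that is not
  saturated but has no finitely generated proper epimorphic extension.
  In particular, that member is F-saturated.
\end{cor}

\begin{proof}
  Suppose that a proper epimorphic extension $S$ of a finite semigroup
  $U$ is generated by $U$ and $d_1,\ldots,d_k$, with $d_1\notin U$.
  Choose a walk for each $d_i$ and write its factors as words in the
  generators. The equations of these walks and the multiplication
  table of $U$ form a finite presentation of a semigroup that maps
  onto $S$. In it, $d_1$ and the elements of $U$ are pairwise
  distinct. Conversely, any presentation of this form in which those
  elements are distinct defines a finitely generated proper epimorphic
  extension. Having such an extension is therefore a $\Sigma^0_2$
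  property of $U$. By Theorem~\ref{t:main}, it cannot coincide with
  non-saturation on the sequence $(U_n)_n$.
\end{proof}

\section{Final remarks}
\label{sec:final}

By Theorem~\ref{t:omit} and the example of $Y$, a pseudovariety
consists of saturated semigroups if and only if it consists of
F-saturated ones. For individual semigroups, the two properties are
far apart. Failure of F-saturation is recursively enumerable and, by
Corollary~\ref{c:finite}, always comes from inverting a single
element. In the extensions of Proposition~\ref{p:complete}, no element
of $U_T$ acquires a new inverse. They are made of one-sided inverses,
each of which is dominated with the help of the next one along the
branch.

The semigroups in the proof of Theorem~\ref{t:F} have nilpotent loops
and do not belong to $\V\{Y\}$. Our methods thus leave the following
questions open.
\begin{itemize}
\item For which pseudovarieties is F-saturation decidable? In
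  particular, is it decidable in $\V\{Y\}$?
\item Is it decidable whether a finite semigroup $U$ is absolutely
  closed, that is, whether $\Dom(U,S)=U$ for every oversemigroup $S$?
\end{itemize}

\end{document}
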